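\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Univalent functions in Hardy spaces: the exact range]
{Integral means of derivatives and Hardy norms of univalent functions: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymptotic equality
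\begin{equation}\label{absteq}
\|f\|_{H^p}^p\asymp\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr+|f(0)|^p\tag{\dag}
\end{equation}
holds for all univalent functions if and only if $B(q)<q-1+\frac qp$, where $B$ is the universal integral means spectrum of bounded univalent functions. For $0<q<2$ this range contains all $p\le\frac{4q}{(2-q)^2}$. In particular, Pommerenke's arc-length description of univalent functions in $H^p$ is true for $p\le4$, while it is false for $p\ge4.35$. For close-to-convex functions, \eqref{absteq} holds if and only if $q>\frac{p}{1+p}$. The critical case is settled by showing that for each $0<q<2$ some bounded univalent function $g$ satisfies $M_q^q(r,g')\asymp(1-r)^{-B(q)}$. An application to weighted Bergman spaces is included.
\end{abstract}

\maketitle

\section{Introduction and results}

For a function $f$ analytic in the unit disc $\D$, and $0\le r<1$, write
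$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{\frac1p},\quad 0<p<\infty,
\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|.
$$
The Hardy space $H^p$ is defined by the condition $\|f\|_{H^p}=\sup_rM_p(r,f)<\infty$, see \cite{Duren70}. We denote by $\U$ the class of univalent functions in $\D$, and by $\SSS$ the subclass in which $f(0)=0$ and $f'(0)=1$. The basic facts about these classes that we use are in \cite{Duren83,Pom92}.

Classical inequalities of Prawitz \cite{Prawitz} and of Hardy and Littlewood \cite{HL} give, for every $0<p<\infty$,
\begin{equation}\label{eq:max}
\|f\|_{H^p}^p\asymp\int_0^1M_\infty^p(r,f)\,dr,\quad f\in\U.
\end{equation}
In 1962 Pommerenke \cite{Pom62} proved that for $p<2$ the maximum modulus can be replaced by the length of the image of the circle $|z|=r$, that is,
\begin{equation}\label{eq:length}
\|f\|_{H^p}^p\asymp\int_0^1M_1^p(r,f')\,dr+|f(0)|^p,\quad f\in\U.
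\end{equation}
Gonz\'alez and Pel\'aez \cite{GP} extended this to $p<2+\frac2{157}$, and disproved it for $p\ge\frac{100}{17}$. Formula \eqref{eq:length} is the case $q=1$ of
\begin{equation}\label{eq:main}
\|f\|_{H^p}^p\asymp\II_{p,q}(f)+|f(0)|^p,\quad\text{where}\quad
\II_{p,q}(f)=\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr.
\end{equation}
By the work of Baernstein, Girela and Pel\'aez \cite{BGP}, \eqref{eq:main} holds on $\U$ when $p\le q$. P\'erez-Gonz\'alez, R\"atty\"a and Vesikko \cite{PRV} established it for $q\ge2$, and for $q<2$ and $p<\frac{2q}{2-q}$. They also obtained it for all $p$ and all $q\ge1$ if $f$ is close-to-convex, which means that $\re(f'/h')>0$ for some conformal map $h$ onto a convex domain. The problem of finding all admissible pairs $(p,q)$ is recorded as open in \cite{PRV2}.

We solve this problem in terms of the universal integral means spectrum of bounded univalent functions,
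$$
B(q)=\sup_{f\in\U\cap H^\infty}\ \limsup_{r\to1^-}\frac{\log M_q^q(r,f')}{\log\frac1{1-r}}.
$$

\begin{theorem}\label{thm:main}
Let $0<p,q<\infty$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{eq:main} holds for all $f\in\U$;
\item[\rm(ii)] $\II_{p,q}(f)<\infty$ for every bounded $f\in\U$;
\item[\rm(iii)] $B(q)<q-1+\frac qp$.
\end{itemize}
Moreover, \eqref{eq:main} holds for all close-to-convex functions if and only if $q>\frac p{1+p}$.
\end{theorem}

It is easy to see that (ii) fails if $B(q)>q-1+\frac qp$. The content of the equivalence is that unbounded functions cause no further obstruction, and that the critical case $B(q)=q-1+\frac qp$ is always a case of failure. The range of \cite{PRV} is what one gets by inserting in (iii) the elementary facts that $B(q)=q-1$ for $q\ge2$ and $B(q)\le\frac q2$ for $q<2$. For $0<q<2$, condition (iii) reads
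$$
p<p_*(q)=\frac{q}{B(q)+1-q},
$$
and our second result locates this critical exponent.

\begin{theorem}\label{thm:explicit}
Let $0<q<2$. Then
$$
\frac{4q}{(2-q)^2}<p_*(q)<\infty.
$$
In particular, \eqref{eq:main} holds for all $f\in\U$ if $p\le\frac{4q}{(2-q)^2}$, and \eqref{eq:length} holds for $0<p\le4$.
\end{theorem}

The computer-assisted bound $B(1)>0.23$ of Beliaev and Smirnov \cite{BS} shows on the other hand that $p_*(1)<4.35$. We do not compute $p_*(q)$ exactly. By Theorem~\ref{thm:main}, doing so is the same as computing $B(q)$, which is open for every $0<q<2$.

The lower bound in Theorem~\ref{thm:explicit} is equivalent to $B(q)<q^2/4$. Building on the preprints \cite{OA1,OA2}, Binder, Ivrii, Prause and Smirnov \cite{BIPS} recently proved that $B(q)\le q^2/4$. They also announced the strict inequality, but left the details to a later paper. Since the endpoint $p=\frac{4q}{(2-q)^2}$ depends on it, we give a complete proof. It combines their method and an idea of Hedenmalm \cite{Hed} with Theorem~\ref{thm:growth} below.

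Theorem~\ref{thm:main} also shows that one range quoted in \cite{PRV} needs to be corrected. There \eqref{eq:main} is stated, with a reference to \cite[Theorem~2]{GP}, for all $\frac p{1+p}<q<p<2+\frac2{157}$. However, $B(q)>0$ for small $q>0$ by \cite{Mak86}, and $B(q)/q$ is non-decreasing. Hence, for each $p$, condition (iii) fails when $q$ is close enough to $\frac p{1+p}$. This remark concerns only the statement as it is quoted, and the main theorem of \cite{PRV} is not affected.

Both directions of Theorem~\ref{thm:main} come from the following estimates, in which there is no loss in the exponent.

\begin{theorem}\label{thm:growth}
Let $0<q<\infty$. Then
\begin{equation}\label{eq:growth}
M_q^q(r,f')\lesssim\frac1{(1-r)^{B(q)}}\int_0^r\frac{M_\infty^q(t,f)}{(1-t)^{q-B(q)}}\,dt,\quad\frac12\le r<1,\quad f\in\U.
\end{equation}
If $0<q<2$, then $B(q)>q-1$, and there exists a bounded $g\in\SSS$ such that
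\begin{equation}\label{eq:extremal}
M_q^q(r,g')\asymp\frac1{(1-r)^{B(q)}},\quad0\le r<1.
\end{equation}
\end{theorem}

Thus for $0<q<2$ the supremum of $M_q^q(r,f')$ over univalent self-maps of $\D$ is comparable to $(1-r)^{-B(q)}$, and a single map is extremal, up to a constant, for all $r$. Up to factors $(1-r)^{\pm\e}$, the behavior of this supremum is known from the work of Carleson and Jones \cite{CJ} and Makarov \cite{Mak98}, but that precision does not decide the critical case. The inequality $B(q)>q-1$ is not new. Estimate \eqref{eq:growth} contains the upper bound in Makarov's theorem \cite[Theorem~5.4]{Mak98} that the spectrum of the whole class $\SSS$ is $\max\{B(q),3q-1\}$. An estimate of the same shape was used for close-to-convex functions in \cite{PRV}.

We finish with an application to Bergman spaces. A radial weight is an integrable function $\om:\D\to[0,\infty)$ with $\om(z)=\om(|z|)$. Put $\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA$, where $dA$ is area measure, and $\widetilde\om(r)=\int_r^1\om(t)t\,dt$. The next result gives the exact range in \cite[Corollary~2]{PRV}.

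\begin{corollary}\label{cor}
Let $0<p,q<\infty$. The asymptotic equality
\begin{equation}\label{eq:bergman}
\|f\|_{A^p_\om}^p\asymp\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\widetilde\om(r)\,dr+|f(0)|^p\,\widetilde\om(0),\quad f\in\U,
\end{equation}
holds for every radial weight $\om$, with constants depending on $\om$, if and only if $B(q)<q-1+\frac qp$. For $\om(z)=(1-|z|)^\alpha$, $\alpha>-1$, it holds if and only if $B(q)<q-1+(\alpha+2)\frac qp$.
\end{corollary}

Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}. Theorems~\ref{thm:main} and~\ref{thm:explicit} and Corollary~\ref{cor} are then proved in Sections~\ref{sec:main}, \ref{sec:explicit} and~\ref{sec:cor}.

As for notation, $X\lesssim Y$ and $Y\gtrsim X$ mean that $X\le CY$, where $C$ may depend on the fixed parameters, such as $p$ and $q$, but not on the function, the radius or the running indices. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. Further, $\T$ is the unit circle and $D(w,\rho)$ is the open disc with center $w$ and radius $\rho$.

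\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We begin by discretizing the integral means. Let $r_n=1-2^{-n}$, and let $\DD_n$ be the partition of $\T$ into $2^n$ dyadic arcs, $n\ge0$. For $I\in\DD_n$ with midpoint $\xi_I$, and for $f\in\U$, set
$$
z_I=r_n\xi_I,\quad d_I=d_I(f)=2^{-n}|f'(z_I)|,\quad
S_n(f)=\sum_{I\in\DD_n}d_I^q,\quad m_n=M_\infty(r_{n+1},f).
$$
By Koebe's distortion theorem \cite[Chapter~1]{Pom92}, if $z$ and $w$ are at a bounded hyperbolic distance, then $|f'(z)|\asymp|f'(w)|$ and $|f(z)-f(w)|\lesssim(1-|z|)|f'(z)|$. Consequently,
\begin{equation}\label{eq:SM}
S_n(f)\asymp(1-r)^{q-1}M_q^q(r,f')\quad\text{if}\quad1-r\asymp2^{-n},
\end{equation}
and in particular $S_{n+1}(f)\asymp S_n(f)$. Likewise, $d_J\asymp d_I$ and $|f(z_J)-f(z_I)|\lesssim d_I$ if $J$ is a child of $I$. Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|f(z_I)|\le m_n,\quad d_I\le2m_n,\quad I\in\DD_n.
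\end{equation}
If $f(0)=0$, then $|zf'(z)/f(z)|\le(1+|z|)/(1-|z|)$, and so
\begin{equation}\label{eq:mn}
m_{n+1}\asymp m_n\asymp M_\infty(t,f),\quad\max\{r_n,\tfrac14\}\le t\le r_{n+1}.
\end{equation}
The discs $D(z_I,2^{-n-2})$, $I\in\DD_n$, are disjoint. The image of each has area $\gtrsim d_I^2$ and lies within a distance $\lesssim d_I$ of $f(z_I)$. Therefore
\begin{equation}\label{eq:area}
\sum_{I\in\DD_n:\ |f(z_I)-w|+d_I\le\rho}d_I^2\lesssim\rho^2,\quad w\in\C,\quad\rho>0.
\end{equation}

To localize, let $I\in\DD_t$ and $\phi_I(z)=(z+z_I)/(1+\overline{z_I}z)$. If $J\in\DD_{t+m}$ and $J\subset I$, then $|1-\overline{z_I}z_J|\asymp2^{-t}$, and hence $1-|\phi_I^{-1}(z_J)|\asymp2^{-m}$. As $J$ varies, these points are uniformly separated in the hyperbolic metric. We thus have the following fact.
\begin{itemize}
\item[(L)] To each $J\in\DD_{t+m}$ with $J\subset I$ one can assign $J'\in\DD_m$ so that $z_{J'}$ is at a bounded hyperbolic distance from $\phi_I^{-1}(z_J)$, and each $J'$ is used a bounded number of times. The bounds are absolute.
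\end{itemize}

Finally, let $\SSS_0=\{g\in\SSS:\|g\|_{H^\infty}\le24\}$, which is a compact class, and put
$$
\sigma_n=\max_{g\in\SSS_0}S_n(g).
$$
The first lemma is Koebe's square root trick.

\begin{lemma}\label{lem:root}
For each $F\in\SSS$ there is $g\in\SSS_0$ such that $|F'|\lesssim(1+|F|)^{3/2}|g'|$ in $\D$. In particular, $S_n(F)\lesssim(1+\|F\|_{H^\infty})^{3q/2}\sigma_n$.
\end{lemma}

\begin{proof}
Let $w$ be a value omitted by $F$ of least modulus, so that $\frac14\le|w|\le1$. The function $u=(1-F/w)^{1/2}$, $u(0)=1$, is univalent, and $u(\D)\cap(-u(\D))=\emptyset$. Since $u^2$ covers $D(1,1)$, the function $u$ covers $D(1,\sqrt2-1)$, and so $|1+u|\ge\sqrt2-1$. Put $g=4w(1-u)/(1+u)$. Then $|g|\le4(3+2\sqrt2)<24$ and $g'=4F'/(u(1+u)^2)$. Hence $g\in\SSS_0$, and the estimate follows from $|u|^2\le1+4|F|$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Lambda\ge1$, $f\in\U$, $I\in\DD_t$ and $n\ge t$. Let $\FF$ consist of those $J\in\DD_n$ for which $J\subset I$ and $|f(z_J)-f(z_I)|\le\Lambda d_I$. Then $\sum_{J\in\FF}d_J^q\le C(q,\Lambda)\,d_I^q\,\sigma_{n-t}$.
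\end{lemma}

\begin{proof}
Let $g$ be given by Lemma~\ref{lem:root} for
$$
F=\frac{f\circ\phi_I-f(z_I)}{(1-|z_I|^2)f'(z_I)}\in\SSS.
$$
If $J\in\FF$ and $\zeta=\phi_I^{-1}(z_J)$, then $|F(\zeta)|\le\Lambda$, and thus
$$
d_J\asymp d_I(1-|\zeta|^2)|F'(\zeta)|\lesssim d_I(1-|\zeta|^2)|g'(\zeta)|\asymp d_I\,d_{J'}(g).
$$
It remains to take $q$th powers and to sum by using (L).
\end{proof}

We now introduce the stopping time on which the proof is based. For $J\in\DD_n$ and $0\le t\le n$, let $J_t\in\DD_t$ be the arc containing $J$, and put
$$
L_t(J)=\sum_{i=t}^nd_{J_i}.
$$
There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:path}
|f(z_{J_i})-f(z_{J_t})|+d_{J_i}\le C_0L_t(J),\quad t\le i\le n.
\end{equation}
Fix $\eta>0$, and define $K>1$ by $1-\frac1K=2^{-\eta/2}$. We say that the index $t$ is \emph{good} for $J$ if $L_t(J)\le Kd_{J_t}$. The index $n$ is always good, so for $s\le n$ there is a least good index $\nu_s(J)\ge s$. From a good index onwards Lemma~\ref{lem:local} applies. During a run of indices that are not good, $L_t(J)$ can decrease only slowly, and by \eqref{eq:area} there is room for few such runs. The next lemma makes this precise.

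\begin{lemma}\label{lem:gap}
Let $f\in\U$, $0\le s\le v\le n$, $w\in\C$, $\rho>0$ and $\Lambda\ge1$. Suppose that each member $J$ of a family $\FF\subset\DD_n$ satisfies
$$
\nu_s(J)=v,\qquad L_s(J)\ge\rho/\Lambda,\qquad|f(z_{J_v})-w|+d_{J_v}\le\Lambda\rho.
$$
Then $\sum_{J\in\FF}d_J^q\le C(q,\eta,\Lambda)\,\rho^q\,2^{\eta(v-s)}\sigma_{n-v}$.
\end{lemma}

\begin{proof}
Let $J\in\FF$. No $t$ with $s\le t<v$ is good, so $L_{t+1}(J)=L_t(J)-d_{J_t}\ge2^{-\eta/2}L_t(J)$ for these $t$. Since $v$ is good,
$$
d_{J_v}\ge\frac{L_v(J)}K\ge\frac{\rho}{\Lambda K}\,2^{-\eta(v-s)/2}.
$$
By \eqref{eq:area}, the number of distinct arcs $I=J_v$ is therefore $\lesssim2^{\eta(v-s)}$. For each of them $d_I\le\Lambda\rho$, and \eqref{eq:path} gives $|f(z_J)-f(z_I)|\le C_0Kd_I$ for all $J\in\FF$ contained in $I$. Now apply Lemma~\ref{lem:local} to each $I$.
\end{proof}

\begin{lemma}\label{lem:two}
For each fixed $\eta>0$ we have
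\begin{align}
S_n(f)&\lesssim\sum_{s=0}^nm_s^q\sum_{v=s}^n2^{\eta(v-s)}\sigma_{n-v},&&f\in\U,\quad f(0)=0,\label{eq:first}\\
S_n(g)&\lesssim\sum_{u=0}^{t-1}S_u(g)\sum_{v=t}^n2^{\eta(v-u)}\sigma_{n-v},&&g\in\SSS_0,\quad1\le t\le n.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $\FF_i$ consist of those $J\in\DD_n$ for which
$$
2^i\le\max_{0\le t\le n}\left(|f(z_{J_t})|+d_{J_t}\right)<2^{i+1}.
$$
Assume $\FF_i\ne\emptyset$, and let $s=s(i)$ be the least index with $3m_s\ge2^i$. By \eqref{eq:cauchy}, we have $s\le n$, and for $J\in\FF_i$ the maximum above is attained at some $t\ge s$. Moreover, $|f(z_{J_s})|\le M_\infty(r_s,f)<2^i/3$, by the minimality of $s$ if $s\ge1$, and because $f(0)=0$ if $s=0$. Hence \eqref{eq:path} gives $C_0L_s(J)\ge\frac23\,2^i$. We split $\FF_i$ according to the value $v$ of $\nu_s(J)$, and apply Lemma~\ref{lem:gap} with $w=0$ and $\rho=2^i$ to obtain
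$$
\sum_{J\in\FF_i}d_J^q\lesssim2^{iq}\sum_{v=s}^n2^{\eta(v-s)}\sigma_{n-v}.
$$
The sum of $2^{iq}$ over all $i$ with $s(i)=s$ is $\lesssim m_s^q$, and \eqref{eq:first} follows.

To prove \eqref{eq:second}, we work with $g$ in place of $f$. For $J\in\DD_n$ let $v=\nu_t(J)$, and let $u$ be the greatest good index less than $t$, if there is one. Consider all $J$ with given $u$, $v$ and $I=J_u$. They satisfy $\nu_{u+1}(J)=v$ and $L_{u+1}(J)\ge d_{J_{u+1}}\gtrsim d_I$. Since $u$ is good, \eqref{eq:path} gives $|g(z_{J_v})-g(z_I)|+d_{J_v}\le C_0Kd_I$. By Lemma~\ref{lem:gap} with $s=u+1$, $w=g(z_I)$ and $\rho=d_I$, these arcs contribute $\lesssim d_I^q2^{\eta(v-u)}\sigma_{n-v}$ to $S_n(g)$. Summing over $I$, $u$ and $v$, we get the right-hand side of \eqref{eq:second}.

If no index less than $t$ is good for $J$, then $\nu_0(J)=v$, $L_0(J)\ge|g'(0)|=1$ and $|g(z_{J_v})|+d_{J_v}\le72$. By Lemma~\ref{lem:gap} with $s=0$, $w=0$ and $\rho=1$, these arcs contribute $\lesssim\sum_{v=t}^n2^{\eta v}\sigma_{n-v}$. This is the term $u=0$ in \eqref{eq:second}, because $S_0(g)=1$.
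\end{proof}

Assume for now that $0<q<2$, and define
$$
a=\limsup_{n\to\infty}\frac{\log_2\sigma_n}n,
$$
which is finite by the distortion theorem. The next proof uses composition with a root transform, as in the construction of conformal snowflakes in \cite{BS}; compare also \cite{CJ}.

\begin{lemma}\label{lem:super}
We have $\sigma_n\lesssim2^{an}$ and $a>0$.
\end{lemma}

\begin{proof}
Let $g,h\in\SSS_0$, $n,m\ge1$ and $N=2^n$. The root transform $\psi(z)=(h(z^N)/48)^{1/N}$ is a univalent self-map of $\D$ with $\psi(0)=0$ and $\psi'(0)=48^{-1/N}$. Hence the functions
$$
F_\theta(z)=e^{-i\theta}g(e^{i\theta}\psi(z))/\psi'(0)
$$
belong to $\SSS$ and are bounded by $24\cdot48$. By Lemma~\ref{lem:root}, $S_{n+m}(F_\theta)\lesssim\sigma_{n+m}$.

Let $r=r_m^{1/N}$, so that $1-r\asymp2^{-n-m}$. On the circle $|z|=r$ we have $\frac29\le|h(z^N)|\le24$ by the growth theorem. It follows that there
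$$
1-|\psi(z)|\asymp2^{-n},\qquad|\psi'(z)|=|\psi(z)||z|^{N-1}\frac{|h'(z^N)|}{|h(z^N)|}\asymp|h'(z^N)|.
$$
Fubini's theorem and \eqref{eq:SM} now yield
\begin{align*}
\int_0^{2\pi}M_q^q(r,F_\theta')\,d\theta
&\asymp\int_0^{2\pi}M_q^q\left(|\psi(re^{ix})|,g'\right)|h'(r_me^{iNx})|^q\,dx\\
&\asymp M_q^q(r_n,g')\,M_q^q(r_m,h').
\end{align*}
By \eqref{eq:SM} again, $c\,\sigma_n\sigma_m\le\sigma_{n+m}$ for some $c=c(q)>0$. Thus $(c\sigma_n)^j\le c\sigma_{jn}$ for all $j\ge1$, and letting $j\to\infty$ we get $c\sigma_n\le2^{an}$.

The positivity of $a$ is a standard dimension argument. Fix $\delta\in(q,2)$, and let $f\in\SSS$ map $\D$ onto a bounded quasidisc $\Omega$ whose boundary has Hausdorff dimension greater than $\delta$, see \cite{GV}. Then $\Omega$ is a John domain and $f$ is H\"older continuous \cite[Chapter~5]{Pom92}. For small $\e>0$, the boundary contains at least $\e^{-\delta}$ points with mutual distances at least $3\e$. Within distance $\e$ of each of them there is a point $w\in\Omega$ with $\operatorname{dist}(w,\partial\Omega)\asymp\e$, and H\"older continuity gives $1-|f^{-1}(w)|\ge\e^C$. So $f^{-1}(w)$ is at a bounded hyperbolic distance from some $z_I$, where $I\in\DD_n$ and $n\le C'\log\frac1\e$. By Koebe's theorem, $d_I\asymp\e$ and $|f(z_I)-w|\lesssim\e$, so each $I$ arises from boundedly many $w$. By Lemma~\ref{lem:root},
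$$
\sum_{n\le C'\log\frac1\e}\sigma_n\gtrsim\sum_{n\le C'\log\frac1\e}S_n(f)\gtrsim\e^{q-\delta}.
$$
Hence $(\sigma_n)$ is unbounded, and $a>0$ by the first part.
\end{proof}

We are ready to construct the extremal function. Put $x_n(g)=2^{-an}S_n(g)$ and $y_n=2^{-an}\sigma_n$. With $\eta=a/2$, inequality \eqref{eq:second} becomes
\begin{equation}\label{eq:renewal}
x_n(g)\lesssim\sum_{u=0}^{t-1}x_u(g)\sum_{v=t}^n2^{-\frac a2(v-u)}y_{n-v},\quad g\in\SSS_0,\quad1\le t\le n.
\end{equation}
Let $0<\e\le a/4$. By the definition of $a$, the sequence $(2^{\e n}y_n)$ is unbounded. Hence there are arbitrarily large $n$ such that $y_{n-v}\le2^{\e v}y_n$ for all $0\le v\le n$. Choose such an $n\ge1/\e$, and $g_\e\in\SSS_0$ with $x_n(g_\e)=y_n$. Dividing \eqref{eq:renewal} by $y_n$ and summing over $v$, we obtain
$$
1\le C\,2^{\e t}\sum_{u=0}^{t-1}2^{-\frac a2(t-u)}x_u(g_\e),\quad1\le t\le1/\e,
$$
where $C=C(q)$. Along some sequence $\e\to0$, the functions $g_\e$ converge locally uniformly to a function $g\in\SSS_0$, and then
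$$
1\le C\sum_{u=0}^{t-1}2^{-\frac a2(t-u)}x_u(g),\quad t\ge1.
$$
By Lemma~\ref{lem:super}, $x_u(g)\le y_u\lesssim1$. So there is $N=N(q)$ such that the terms with $t-u>N$ contribute at most $\frac12$ to the right-hand side. Consequently $x_u(g)\gtrsim1$ for some $u$ with $t-N\le u<t$. Since $S_{u+1}(g)\asymp S_u(g)$, we conclude that $x_t(g)\gtrsim1$. We have proved that
\begin{equation}\label{eq:extremal2}
S_n(g)\asymp2^{an},\quad n\ge0.
\end{equation}
On the other hand, each bounded $f\in\U$ satisfies $S_n(f)\le C_f2^{an}$ by Lemmas~\ref{lem:root} and~\ref{lem:super}. In view of \eqref{eq:SM}, this shows that
\begin{equation}\label{eq:a}
a=B(q)+1-q.
\end{equation}
Hence $B(q)>q-1$, and \eqref{eq:extremal2} is the same as \eqref{eq:extremal}.

It remains to prove \eqref{eq:growth}. Lemma~\ref{lem:super} and \eqref{eq:first} with $\eta=a/2$ give
\begin{equation}\label{eq:growth2}
S_n(f)\lesssim\sum_{s=0}^n2^{a(n-s)}m_s^q,\quad f\in\U,\quad f(0)=0.
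\end{equation}
If $q\ge2$, then \eqref{eq:cauchy} and \eqref{eq:area} yield $S_n(f)\le(\sum_{I\in\DD_n}d_I^2)^{q/2}\lesssim m_n^q$. This gives $B(q)\le q-1$, and the functions $(1-z)^\e$ show that equality holds. Thus \eqref{eq:a} and \eqref{eq:growth2} remain valid for $q\ge2$ if we set $a=0$, as we do from now on. Now let $q>0$ be arbitrary, $f(0)=0$, $n\ge1$ and $r_n\le r<r_{n+1}$. By \eqref{eq:SM}, \eqref{eq:growth2} and \eqref{eq:mn},
$$
M_q^q(r,f')\lesssim2^{nB(q)}\sum_{s=0}^{n-1}2^{-as}m_s^q\asymp\frac1{(1-r)^{B(q)}}\int_0^{r_n}M_\infty^q(t,f)(1-t)^{a-1}\,dt.
$$
This gives \eqref{eq:growth} when $f(0)=0$. The general case follows because $M_\infty(t,f-f(0))\le2M_\infty(t,f)$.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $\|f\|_{H^p}^p\asymp\|f-f(0)\|_{H^p}^p+|f(0)|^p$, we may assume that $f(0)=0$. By \eqref{eq:max} and \eqref{eq:SM},
\begin{equation}\label{eq:discrete}
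\|f\|_{H^p}^p\asymp\sum_{n=0}^\infty2^{-n}m_n^p,\qquad\II_{p,q}(f)\asymp\sum_{n=0}^\infty2^{-n}S_n(f)^{\frac pq}.
\end{equation}
For fixed $\kappa,\delta>0$ and non-negative numbers $x_s$ we have
\begin{equation}\label{eq:conv}
\sum_{n=0}^N\left(\sum_{s=0}^n2^{-\delta(n-s)}x_s\right)^\kappa\lesssim\sum_{s=0}^Nx_s^\kappa,
\end{equation}
by Young's inequality if $\kappa\ge1$, and by subadditivity if $\kappa<1$. We will need one extra parameter $\lambda>0$ in Section~\ref{sec:cor}; in this section $\lambda=1$.

Each point of the circle $|z|=r_{n+1}$ is at a bounded hyperbolic distance from some $z_J$ with $J\in\DD_n$. So \eqref{eq:path} gives $m_n\lesssim\sum_{s=0}^nS_s(f)^{1/q}$, and \eqref{eq:conv} with $\kappa=p$ and $\delta=\lambda/p$ yields
\begin{equation}\label{eq:lower}
\sum_{n=0}^N2^{-\lambda n}m_n^p\lesssim\sum_{n=0}^N2^{-\lambda n}S_n(f)^{\frac pq}.
\end{equation}
This is the half of \eqref{eq:main} that holds for all $p$ and $q$, as was already shown in \cite{PRV}. Conversely, suppose that
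\begin{equation}\label{eq:hyp}
S_n(f)\lesssim\sum_{s=0}^n2^{b(n-s)}m_s^q\quad\text{for a fixed }b<\frac{\lambda q}p.
\end{equation}
Then \eqref{eq:conv} with $\kappa=p/q$, $\delta=\lambda q/p-b$ and $x_s=2^{-\lambda sq/p}m_s^q$ yields
\begin{equation}\label{eq:upper}
\sum_{n=0}^N2^{-\lambda n}S_n(f)^{\frac pq}\lesssim\sum_{n=0}^N2^{-\lambda n}m_n^p.
\end{equation}

By \eqref{eq:a}, condition (iii) says that $a<q/p$. In that case \eqref{eq:growth2} gives \eqref{eq:hyp}, and (i) follows from \eqref{eq:discrete}, \eqref{eq:lower} and \eqref{eq:upper}. Clearly (i) implies (ii). If (iii) fails, then $a\ge q/p>0$, so $q<2$. The bounded function $g$ in \eqref{eq:extremal2} then satisfies
$$
\II_{p,q}(g)\asymp\sum_{n=0}^\infty2^{n\left(\frac{ap}q-1\right)}=\infty,
$$
and (ii) fails. This proves the equivalence.

We turn to close-to-convex functions. If $q\le\frac p{1+p}$, then $\II_{p,q}(f)=\infty$ already for $f(z)=z$. So let $q>\frac p{1+p}$. Choose $\gamma$ with $\frac p{1+p}<\gamma<\min\{q,1\}$, and then $\e\in(0,1)$ so small that
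$$
b=q\left(\frac1\gamma-1+2\e\right)<\frac qp.
$$
It suffices to prove \eqref{eq:hyp} with this $b>0$. Write $f'=h'P$, where $h$ is convex and $\re P>0$. By the Herglotz representation of $1+zh''/h'$, there is a probability measure $\mu$ on $\T$ such that
$$
\log\left|\frac{h'(z)}{h'(0)}\right|=2\int_\T\log\frac1{|\zeta-z|}\,d\mu(\zeta).
$$
For $I\in\DD_t$, let $I^*$ be the union of $I$ and its neighbors in $\DD_t$. Call $I$ heavy if $\mu(I^*)>\e$, and light otherwise. The arc $\T$ is heavy, and each $\DD_t$ contains at most $3/\e$ heavy arcs.

Let $I\in\DD_t$ be light, and let $J\in\DD_{t+m}$, $J\subset I$. The quotient $|\zeta-z_I|/|\zeta-z_J|$ is $\lesssim1$ for $\zeta\in\T\setminus I^*$, and $\lesssim2^m$ for $\zeta\in I^*$. Hence $|h'(z_J)|\lesssim2^{2\e m}|h'(z_I)|$. The function $U=\re P^\gamma$ is positive and harmonic, and $U\asymp|P|^\gamma$. By (L), Harnack's inequality and the mean value property,
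$$
\sum_{J\in\DD_{t+m},\,J\subset I}U(z_J)\lesssim2^m\int_0^{2\pi}U(\phi_I(r_me^{i\theta}))\,d\theta\asymp2^mU(z_I).
$$
Since $q\ge\gamma$, the sum of $|P(z_J)|^q$ over the same arcs is $\lesssim2^{mq/\gamma}|P(z_I)|^q$. Together with \eqref{eq:cauchy}, these estimates give
$$
\sum_{J\in\DD_{t+m},\,J\subset I}d_J^q\lesssim2^{bm}d_I^q\lesssim2^{bm}m_t^q.
$$
Each $J\in\DD_n$ is either heavy or contained in a light arc whose parent is heavy. The heavy arcs contribute $\lesssim m_n^q$ to $S_n(f)$, and each $\DD_t$ contains at most $6/\e$ light arcs with a heavy parent. Summing over $t\le n$ we obtain \eqref{eq:hyp}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Let $0<q<2$. By Theorem~\ref{thm:growth}, $p_*(q)$ is positive and finite. As $\frac{q^2}4+1-q=\frac{(2-q)^2}4$, it remains to show that $B(q)<q^2/4$. Let $g\in\SSS_0$ be the function in \eqref{eq:extremal}. It is enough to prove that
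\begin{equation}\label{eq:goal}
\int_0^1M_q^q(r,g')(1-r)^{\frac{q^2}4-1}\,dr<\infty.
\end{equation}
The potential, the count of critical points and the radial computation below are those of \cite{BIPS}, taken at the limiting value of their parameter. The use of a local gain in height together with a rigidity estimate follows the treatment of the asymptotic variance in \cite{Hed}; a related comparison of heights appears in \cite{OA2}.

Let $f(z)=g(\rho z)/\rho$, where $\frac12<\rho<1$. This function is univalent in a neighborhood of $\overline\D$, and all constants below are independent of $\rho$. In this section we write
$$
\tau=2-q,\qquad k=\frac\tau4,\qquad b=(k-1)\tau=\frac{q^2}4-1,\qquad s=s(z)=1-|z|^2,
$$
and
$$
j(z)=\left|s\,\frac{zf''(z)}{f'(z)}-\frac q2|z|^2\right|^2-1,\qquad d\mu=|z|^{\tau-4}s^b|f'|^q\,dA,\qquad R=\left\{\tfrac12<|z|<1\right\}.
$$
Note that $\mu(R)<\infty$ because $b>-1$. We claim that
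\begin{align}
\left|\int_Rj\,d\mu\right|&\lesssim1+\int_Rs\,d\mu,\label{eq:A}\\
\int_Rj\,d\mu+c_\e\int_{R\cap\{j\le-\e\}}|j|\,d\mu&\le C,\quad0<\e<1,\label{eq:B}\\
\mu(R)&\le C_1\int_R|j|\,d\mu+C,\label{eq:C}
\end{align}
where $c_\e>0$. Assume this for a moment. By \eqref{eq:A} and \eqref{eq:B},
$$
\int_R|j|\,d\mu\le\int_Rj\,d\mu+2\e\mu(R)+2\int_{R\cap\{j\le-\e\}}|j|\,d\mu\le2\e\mu(R)+C_\e\left(1+\int_Rs\,d\mu\right).
$$
Choosing $\e<1/(4C_1)$ and using \eqref{eq:C}, we get $\mu(R)\lesssim1+\int_Rs\,d\mu$. For each $\delta>0$ we have $\int_Rs\,d\mu\le\delta\mu(R)+C_\delta$. Hence $\mu(R)\lesssim1$, and \eqref{eq:goal} follows from Fatou's lemma as $\rho\to1^-$.

\medskip
\noindent\emph{Proof of \eqref{eq:A}.} Let $M(r)=\int_0^{2\pi}|f'(re^{i\theta})|^q\,d\theta$. Then
$$
rM'=q\int_0^{2\pi}|f'|^q\re\frac{zf''}{f'}\,d\theta,\qquad M''+\frac{M'}r=q^2\int_0^{2\pi}|f'|^q\left|\frac{f''}{f'}\right|^2d\theta,
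$$
and therefore
$$
\int_Rj\,d\mu=\int_{\frac12}^1r^{\tau-3}s^b\left[\left(\frac{q^2r^4}4-1\right)M-r^3sM'+\frac{r^2s^2}{q^2}\left(M''+\frac{M'}r\right)\right]dr.
$$
We integrate by parts to remove the derivatives from $M$. The boundary terms vanish at $r=1$ since $b>-1$, and they are bounded at $r=\frac12$. What remains is $\int_{1/2}^1(\kappa+O(s))s^bM\,dr$, where
$$
\kappa=\frac{q^2}4-1-2(b+1)+\frac{4(b+1)(b+2)}{q^2}=0.
$$
This proves \eqref{eq:A}.

\medskip
\noindent\emph{Proof of \eqref{eq:B}.} For $\xi\notin f(\T)\cup\{0\}$, define
$$
V_\xi=\frac{s^k}{|f-\xi|},\qquad\ell=\log V_\xi,\qquad G(z)=f(z)+\frac{sf'(z)}{2k\overline z}.
$$
The function $V_\xi$ tends to zero at $\T$ and has at most one pole. The function $\ell$ is superharmonic, and away from the pole
$$
\ell_z=-\frac{k\overline z\,(G-\xi)}{s(f-\xi)},\qquad\ell_{z\overline z}=-\frac k{s^2}.
$$
The origin is not a critical point, so the critical points of $V_\xi$ are the solutions of $G(z)=\xi$. At such a point $V_\xi$ takes the value $T(z)=2k|z|s^{k-1}/|f'(z)|$. Since $2k-1=-q/2$, we have
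$$
G_z=\frac{f'}{2k}\left(\frac{sf''}{\overline zf'}-\frac q2\right),\qquad G_{\overline z}=-\frac{f'}{2k\overline z^2},
$$
and hence
\begin{equation}\label{eq:jac}
T^\tau\det DG\,dA=(2k)^{\tau-2}j\,d\mu.
\end{equation}
At a critical point $|\ell_{zz}/\ell_{z\overline z}|=|G_z/G_{\overline z}|=\sqrt{1+j}$, so the Hessian of $\ell$ has the eigenvalues
\begin{equation}\label{eq:eig}
-\frac{2k}{s^2}\left(1\pm\sqrt{1+j}\right).
\end{equation}
Thus the point is a maximum if $j<0$, and a saddle if $j>0$.

We have $G-f\to0$ at $\T$ and $G\to\infty$ at the origin. By Sard's theorem, for almost every $\xi$ the critical points are finite in number and satisfy $j\ne0$. Fix such a $\xi$, and a regular value $y>0$ of $V_\xi$. By the minimum principle, each component of $\{V_\xi>y\}$ is a smooth Jordan domain, the pole being included. By the Poincar\'e--Hopf theorem, the number of maxima and poles in a component exceeds the number of saddles in it by one. Hence $-\sum\sgn j(z)$, taken over the critical points with $T(z)>y$, equals the number $N(y)$ of components that contain no pole. Integration with respect to $\tau y^{\tau-1}dy$ gives
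\begin{equation}\label{eq:count}
-\sum_{G(z)=\xi}T(z)^\tau\sgn j(z)=\int_0^\infty N(y)\,\tau y^{\tau-1}\,dy.
\end{equation}

Let $E=R\cap\{j\le-\e\}$, and let $z_0\in E$ satisfy $G(z_0)=\xi$. Put $s_0=s(z_0)$ and
\begin{equation}\label{eq:F}
F(w)=\frac{f(z_0+s_0w)-f(z_0)}{s_0f'(z_0)},\quad|w|<\frac12.
\end{equation}
This is a normalized univalent function, so $|F|\le\frac29$ for $|w|\le\frac18$. It follows that
\begin{align*}
u(w)&=\ell(z_0+s_0w)-\ell(z_0)\\
&=k\log\left(1-2\re(\overline{z_0}w)-s_0|w|^2\right)-\log|1-2k\overline{z_0}F(w)|
\end{align*}
has uniformly bounded third derivatives for $|w|\le\frac1{16}$. By \eqref{eq:eig}, the eigenvalues of its Hessian at $0$ are at most $-k\e$. Hence there are $\delta,\gamma>0$, depending only on $q$ and $\e$, such that $u$ is smooth and strictly concave for $|w|\le\delta$, and $u\le-\gamma$ for $|w|=\delta$. If $e^{-\gamma}T(z_0)<y<T(z_0)$, then the component of $\{V_\xi>y\}$ containing $z_0$ lies in $D(z_0,\delta s_0)$. It thus contains no pole and no other critical point. So different points $z_0$ give different components, and the right-hand side of \eqref{eq:count} is at least
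$$
c_\e\sum_{z\in E,\ G(z)=\xi}T(z)^\tau,\qquad c_\e=1-e^{-\gamma\tau}.
$$

Since $|f|\le48$ and $s|f'|\le48$, the set $G(R)$ lies in a fixed disc $Q$. By the distortion theorem, $G^{-1}(Q)$ omits a fixed neighborhood of the origin. We integrate \eqref{eq:count} over $\xi\in Q$. The area formula and \eqref{eq:jac} give
$$
\int_{G^{-1}(Q)}j\,d\mu+c_\e\int_E|j|\,d\mu\le0,
$$
where the integrals converge absolutely. The integral of $|j|\,d\mu$ over $G^{-1}(Q)\setminus R$ is bounded, and \eqref{eq:B} follows.

\medskip
\noindent\emph{Proof of \eqref{eq:C}.} We first show that there are $c>0$ and $r_*\in(\frac34,1)$, depending only on $q$, such that
\begin{equation}\label{eq:rigid}
\int_{D(z_0,s(z_0)/8)}|j|\,dA\ge c\,s(z_0)^2,\quad r_*<|z_0|<1,
\end{equation}
where $j$ may be formed from any $f\in\U$. Suppose not. After rotations, we get a sequence of functions $f$ and of points $z_0\to1$ on the positive axis along which the integral is $o(s(z_0)^2)$. Passing to a subsequence, we may assume that the functions $F''/F'$, with $F$ as in \eqref{eq:F}, converge locally uniformly in $|w|<\frac12$ to an analytic function $h$. Then $j(z_0+s_0w)$ converges to $|(1-w-\overline w)h(w)-\frac q2|^2-1$, which must vanish for $|w|<\frac18$. With $h^*(v)=\overline{h(\overline v)}$, the identity
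$$
\left((1-w-v)h(w)-\frac q2\right)\left((1-w-v)h^*(v)-\frac q2\right)=1
$$
holds for $v=\overline w$, and therefore for all $(w,v)$ near the origin of $\C^2$. The choice $v=0$ shows that $h$ is rational. So the identity holds whenever $h(w)$ and $h^*(v)$ are finite. Taking $v=1-w$ we get $q^2/4=1$, a contradiction.

By the distortion theorem, the density of $\mu$ on the disc in \eqref{eq:rigid} is comparable to its value at $z_0$, and the disc lies in $R$. We multiply \eqref{eq:rigid} by $s(z_0)^{-2}$, integrate with respect to $d\mu(z_0)$ and use Fubini's theorem. This gives $\mu(\{r_*<|z|<1\})\lesssim\int_R|j|\,d\mu$. The remaining part of $R$ has bounded measure, so \eqref{eq:C} holds, and the proof is complete.\hfill$\Box$

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

By subharmonicity, $\|f\|_{A^p_\om}^p\asymp\|f-f(0)\|_{A^p_\om}^p+|f(0)|^p\widetilde\om(0)$, so we may assume that $f(0)=0$. Put
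$$
\Phi_f(\rho)=\int_0^\rho M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr.
$$
By Fubini's theorem, \eqref{eq:bergman} says that the integrals of $M_p^p(\rho,f)$ and $\Phi_f(\rho)$ with respect to $\om(\rho)\rho\,d\rho$ are comparable.

For $\rho\le\frac12$, the distortion theorem gives $M_p^p(\rho,f)\asymp\rho^p|f'(0)|^p$ and $\Phi_f(\rho)\asymp\rho|f'(0)|^p$. Hence the two integrals over $(0,\frac12)$ are comparable, with constants depending on $\om$. Let next $N\ge1$ and $r_N\le\rho<r_{N+1}$. By \eqref{eq:max} applied to $f(\rho z)$, together with \eqref{eq:mn} and \eqref{eq:SM},
\begin{equation}\label{eq:trunc}
M_p^p(\rho,f)\asymp\sum_{n=0}^N2^{-n}m_n^p,\qquad\Phi_f(\rho)\asymp\sum_{n=0}^N2^{-n}S_n(f)^{\frac pq}.
\end{equation}
If $a<q/p$, these sums are comparable by \eqref{eq:lower} and \eqref{eq:upper}, and \eqref{eq:bergman} follows for every $\om$. If $a\ge q/p$, the function $g$ in \eqref{eq:extremal2} satisfies $\Phi_g(\rho)\to\infty$ as $\rho\to1^-$. There is then a radial weight $\om$ with $\int_0^1\Phi_g(\rho)\om(\rho)\rho\,d\rho=\infty$. Since $g$ is bounded, \eqref{eq:bergman} fails for this weight.

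Finally, let $\om(z)=(1-|z|)^\alpha$ and $\lambda=\alpha+2$. By \eqref{eq:trunc}, the two sides of \eqref{eq:bergman} are comparable to $\sum_n2^{-\lambda n}m_n^p$ and $\sum_n2^{-\lambda n}S_n(f)^{p/q}$, respectively. If $a<\lambda q/p$, these are comparable by \eqref{eq:growth2}, \eqref{eq:lower} and \eqref{eq:upper}. If $a\ge\lambda q/p$, then for $f=g$ the first sum converges and the second diverges.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGP} A.~Baernstein II, D.~Girela and J.~\'A.~Pel\'aez, Univalent functions, Hardy spaces and spaces of Dirichlet type, Illinois J. Math. 48 (2004), 837--859.

\bibitem{BS} D.~Beliaev and S.~Smirnov, Random conformal snowflakes, Ann. of Math. (2) 172 (2010), 597--615.

\bibitem{BIPS} I.~Binder, O.~Ivrii, I.~Prause and S.~Smirnov, Brennan's conjecture and the universal integral means spectrum, preprint (2026), arXiv:2610.23853.

\bibitem{CJ} L.~Carleson and P.~W.~Jones, On coefficient problems for univalent functions and conformal dimension, Duke Math. J. 66 (1992), 169--206.

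\bibitem{Duren70} P.~L.~Duren, Theory of $H^p$ Spaces, Academic Press, New York, 1970.

\bibitem{Duren83} P.~L.~Duren, Univalent Functions, Springer-Verlag, New York, 1983.

\bibitem{GV} F.~W.~Gehring and J.~V\"ais\"al\"a, Hausdorff dimension and quasiconformal mappings, J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{GP} C.~Gonz\'alez and J.~\'A.~Pel\'aez, Univalent functions in Hardy spaces in terms of the growth of arc-length, J. Geom. Anal. 19 (2009), 755--771.

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood, Some properties of fractional integrals II, Math. Z. 34 (1932), 403--439.

\bibitem{Hed} H.~Hedenmalm, Geometric folding and maximal asymptotic variance, preprint (2026), arXiv:2611.09697.

\bibitem{Mak86} N.~G.~Makarov, A note on integral means of the derivative in conformal mapping, Proc. Amer. Math. Soc. 96 (1986), 233--235.

\bibitem{Mak98} N.~G.~Makarov, Fine structure of harmonic measure, St. Petersburg Math. J. 10 (1999), 217--268.

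\bibitem{OA1} OpenAI, Brennan's conjecture and sharp inverse-square integral means, preprint (2026).

\bibitem{OA2} OpenAI, A strict inverse-first-power bound for univalent functions, preprint (2026).

\bibitem{PRV} F.~P\'erez-Gonz\'alez, J.~R\"atty\"a and T.~Vesikko, Integral means of derivatives of univalent functions in Hardy spaces, Proc. Amer. Math. Soc. 151 (2023); arXiv:2201.06122.

\bibitem{PRV2} F.~P\'erez-Gonz\'alez, J.~R\"atty\"a and T.~Vesikko, Norm inequalities for weighted Dirichlet spaces with applications to conformal maps, arXiv:2311.06191.

\bibitem{Pom62} Ch.~Pommerenke, \"Uber die Mittelwerte und Koeffizienten multivalenter Funktionen, Math. Ann. 145 (1961/62), 285--296.

\bibitem{Pom92} Ch.~Pommerenke, Boundary Behaviour of Conformal Maps, Springer-Verlag, Berlin, 1992.

\bibitem{Prawitz} H.~Prawitz, \"Uber Mittelwerte analytischer Funktionen, Ark. Mat. Astr. Fys. 20 (1927), 1--12.

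\end{thebibliography}

\end{document}
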